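\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[matrix,arrow]{xy}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\uN}{\underline{N}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\es}{\mathrm{es}}
\DeclareMathOperator{\sgn}{sgn}

\title[A cubical comparison of Hopf structures]{A cubical proof that the Quillen and sharbly Hopf structures coincide}
\author{Claude}
\date{Autonomous unpublished manuscript}

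\begin{document}

\begin{abstract}
Pal and Payne proved that the Hopf algebra structures of Ash--Miller--Patzt and Brown--Chan--Galatius--Payne on the Steinberg homology of $\GL(\Z)$ are equal. We give a simpler proof. Lists of lattice vectors are the cubes of a filtered space, and Hermite normal form gives a map from this space to $BK(\Z)$ that commutes exactly with product and coproduct. The sharbly formulas record the effect of these two operations on cells.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

Write $\Gamma_n=\GL_n(\Z)$, and let $\St_n$ be the top reduced rational homology of the Tits building of $\Q^n$, with $\St_0=\Q$. The Steinberg homology
\[
\cH=\bigoplus_{n,k\ge0}H_k(\Gamma_n;\St_n),
\]
bigraded by $(n,k)$, has been made into a commutative Hopf algebra in two ways. The \emph{sharbly Hopf structure} of Ash--Miller--Patzt \cite{AMP} comes from concatenating and splitting lists of vectors. The \emph{Quillen Hopf structure} of Brown--Chan--Galatius--Payne \cite{BCGP} comes from direct sum and edgewise subdivision on $BK(\Z)$, whose rank filtration has $E^1$-page $\cH$. Both definitions are recalled below. Our purpose is to give a simpler proof of the following theorem of Pal and Payne \cite[Theorem~1.1]{PP}.

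\begin{theorem}\label{thm:main}
On $\cH$, the Quillen and sharbly Hopf structures have the same product, coproduct, unit, counit, and antipode.
\end{theorem}

\noindent The idea is to treat a list $v=(v_1,\dots,v_N)$ of lattice vectors as a cube $[0,1]^N$. Its face $t_i=0$ deletes $v_i$, and its face $t_i=1$ passes to the quotient by $v_i$. These cubes form a space $M$, filtered by rank. A spanning list has no automorphisms, so it can be used to select a basis of its lattice, and this yields a filtered map
\[
c\colon M\longrightarrow BK(\Z).
\]
The map $c$ takes products of cubes to direct sums. The edgewise coproduct is natural, so it can be computed on a cube, where it is the map
\begin{equation}\label{eq:diagonal}
t\longmapsto(t^-,t^+),\qquad t_i^-=\max(2t_i-1,0),\quad t_i^+=\min(2t_i,1).
\end{equation}
This map is affine on each of the $2^N$ half-size subcubes, and these subcubes give the terms of the sharbly coproduct, with their signs.

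The proof in \cite{PP} compares each structure with a third one, built from equivariant operations on Steinberg modules. It evaluates the coproduct on an explicit cycle in an edgewise subdivided building. It then passes to group homology using parabolic induction, Shapiro's lemma, uniqueness of chain-level lifts, bisimplicial Eilenberg--Zilber and Alexander--Whitney maps, and a comparison of K\"unneth signs. None of these steps is needed here. Group homology enters only in checking, one rank at a time and without reference to products or coproducts, that $c$ induces the usual identification of vector spaces. That identification goes back to Quillen \cite{Quillen}. We describe it by rigidified diagrams, as in \cite[Proposition~2.15]{BCGP} and \cite[Section~5.1]{PP}, and include the short argument.

The closest precedent for $M$ and $c$ is the cubical space of graphs in \cite[Section~5]{BCGP}, with its filtered map to $BK(\Z)$ inducing a morphism of bialgebras. Replacing graphs by lists of vectors makes the source large enough to account for all of $\cH$. Patzt and Willwacher \cite{PW} have given an algebraic version of the graph construction with values in sharblies, together with a deformation of the sharbly differential that computes the rational homology of $BK(\Z)$. Resolving $\St_n$ by lists of vectors is due to Lee and Szczarba \cite{LS}. On chains, \eqref{eq:diagonal} is Serre's cubical diagonal \cite{Serre}, and the resulting coproduct is a signed analogue of Schmitt's restriction--contraction coproduct for matroids \cite{Schmitt}; see also \cite{BBZ}.

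Section~\ref{sec:cubical} constructs $M$ and computes its product and coproduct on cells. Section~\ref{sec:sharbly} matches these operations with the sharbly ones. Section~\ref{sec:quillen} constructs $c$ and completes the proof.

\section{Preliminaries}\label{sec:prelim}

We fix conventions for filtered spaces and Steinberg homology, and compute the edgewise coproduct of a cube. Chains and homology have rational coefficients. Put $I=[0,1]$ and $\uN=\{1,\dots,N\}$.

\subsection{Filtered spaces}\label{sec:filtered}

For a CW complex $Z$ filtered by subcomplexes $\varnothing=F_{-1}Z\subseteq F_0Z\subseteq\cdots$, let
\[
E^1_{n,k}(Z)=H_{n+k}(F_nZ,F_{n-1}Z).
\]
Give $Z\times Z$ the CW topology and the filtration by the subcomplexes $\bigcup_{i+j=n}F_iZ\times F_jZ$. The cross product is an isomorphism $E^1(Z)\otimes E^1(Z)\cong E^1(Z\times Z)$, natural for filtered maps. Thus filtered maps $Z\times Z\to Z$ and $Z\to Z\times Z$ induce a product and a coproduct on $E^1(Z)$, and a filtered map that commutes with such maps preserves the induced operations. On cellular chains, the cross product of two oriented cells is their product cell.

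\subsection{Buildings and Steinberg homology}\label{sec:models}

Let $W^n$ be the complex whose basis in degree $p$ is the set of flags $0=U_0\subsetneq\cdots\subsetneq U_p=\Q^n$, with differential $\sum_{0<i<p}(-1)^id_i$, where $d_i$ omits $U_i$. We have $W^0=\Q$. For $n\ge1$, this is the augmented chain complex of the Tits building, shifted up by two and with its differential negated. By the Solomon--Tits theorem, its homology is concentrated in the top degree $n$, where the space of cycles is $\St_n$. The \emph{apartment} of a basis $v_1,\dots,v_n$ of $\Q^n$ is the cycle
\begin{equation}\label{eq:apartment}
\sum_{\sigma\in\Sigma_n}\sgn(\sigma)\,\bigl(0\subset\langle v_{\sigma(1)}\rangle\subset\langle v_{\sigma(1)},v_{\sigma(2)}\rangle\subset\cdots\subset\Q^n\bigr).
\end{equation}

By a \emph{model} in rank $n$ we mean a bounded-below complex $A$ of flat $\Q[\Gamma_n]$-modules with an equivariant quasi-isomorphism $a\colon A\to W^n$. Let $P\to\Q$ be a free resolution over $\Q[\Gamma_n]$, and place $\St_n$ in degree $n$. The quasi-isomorphisms
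\[
A_{\Gamma_n}\longleftarrow P\otimes_{\Gamma_n}A\longrightarrow P\otimes_{\Gamma_n}W^n\longleftarrow P\otimes_{\Gamma_n}\St_n
\]
give the usual identification
\[
\iota_A\colon H_{n+k}(A_{\Gamma_n})\xrightarrow{\ \cong\ }H_k(\Gamma_n;\St_n).
\]
As in \cite{PP}, both Hopf structures are transported to $\cH$ by isomorphisms of this form. An equivariant chain map of models $f\colon A\to A'$ with $a'f=a$ maps the first zigzag to the second, by the identity on the last two terms. Hence
\begin{equation}\label{eq:natural}
\iota_{A'}\circ f_*=\iota_A.
\end{equation}

\subsection{Edgewise subdivision of a cube}\label{sec:edgewise}

The edgewise subdivision $\es(Y)$ of a simplicial set $Y$ is obtained by precomposing $Y$ with the concatenation $[p]\mapsto[p]\sqcup[p]=[2p+1]$. There is a natural homeomorphism $h\colon|\es(Y)|\to|Y|$, which sends the point of $y\in\es(Y)_p$ with barycentric coordinates $u$ to the point of $y\in Y_{2p+1}$ with coordinates $(u/2,u/2)$. Restriction to the first and second copies of $[p]$ defines $\Phi\colon\es(Y)\to Y\times Y$. The \emph{edgewise coproduct} of \cite[Section~3]{BCGP} is the natural map
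\[
\delta_Y=|\Phi|\circ h^{-1}\colon|Y|\longrightarrow|Y|\times|Y|.
\]
For a bisimplicial set, one makes this construction in the first direction.

Let $\square^N=(\Delta^1)^N$ be the nerve of the poset of subsets of $\uN$. Its realization is $I^N$, each subset being placed at its indicator vector.

\begin{lemma}\label{lem:cube}
The edgewise coproduct of $\square^N$ is the map \eqref{eq:diagonal}.
\end{lemma}

\begin{proof}
By naturality for the $N$ projections $\square^N\to\Delta^1$, we may take $N=1$. The homeomorphism $h$ maps the edges $0001$ and $0111$ of $\es(\Delta^1)$ increasingly and affinely onto $[0,\frac12]$ and $[\frac12,1]$. The map $\Phi$ sends them to $(00,01)$ and $(01,11)$, which are the edges $\{0\}\times I$ and $I\times\{1\}$.
\end{proof}

\section{The cubical product and coproduct}\label{sec:cubical}

This section introduces the space $M$ and its two operations.

\subsection{The space of configurations}\label{sec:space}

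A \emph{configuration} $v=(V;v_1,\dots,v_N)$ is a finitely generated free abelian group $V$ with a list of elements spanning $V\otimes\Q$. Zeros and repetitions are allowed. Its \emph{length} is $N$, and its \emph{rank} is that of $V$. An isomorphism of configurations is an isomorphism of groups that matches the lists in order.

For $S\subseteq\uN$, let $V_S$ be the intersection of $V$ with the rational span of the $v_i$, $i\in S$. For $S\subseteq T\subseteq\uN$, the group $V_T/V_S$ is free. We define a \emph{minor} of $v$ and a face of $I^N$ by
\begin{align*}
v_{S,T}&=\bigl(V_T/V_S;\ (\bar v_i)_{i\in T\smallsetminus S}\bigr),\\
I_{S,T}&=\{t\in I^N: t_i=1\text{ for }i\in S,\ t_i=0\text{ for }i\notin T\}.
\end{align*}
The vectors of the minor and the free coordinates of the face are both indexed by $T\smallsetminus S$, in increasing order. The minors corresponding to the facets $t_i=0$ and $t_i=1$ are the \emph{deletion} $v\backslash i$ and the \emph{contraction} $v/i$.

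A minor of a minor of $v$ is canonically a minor of $v$. Deleting or contracting a zero vector simply removes it, and a zero vector stays zero in each minor that retains it. Thus the isomorphism classes of configurations form a cubical set, with minors as faces and insertions of zero vectors as degeneracies. Let $M$ be its realization. Explicitly, $M$ is glued from cubes $e_v\colon I^N\to M$, one for each isomorphism class, subject to two rules:
\begin{enumerate}
\item[(M1)] the restriction of $e_v$ to $I_{S,T}$ is $e_{v_{S,T}}$;
\item[(M2)] if $v_i=0$, then $e_v$ is independent of $t_i$.
\end{enumerate}
As for any cubical set, $M$ is a CW complex with a cell for each nondegenerate cube, that is, for each class of configurations without zero vectors. We write $v$ for the cellular chain of $e_v$, which vanishes if some $v_i=0$. The cellular boundary is $\partial v=\sum_{i=1}^N(-1)^i(v\backslash i-v/i)$.

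Let $F_nM$ be the union of the cubes of rank at most $n$. To describe its relative chains, let $L^n$ be the complex whose basis in degree $N$ is the set of lists of $N$ nonzero vectors in $\Z^n$ spanning $\Q^n$, with
\begin{equation}\label{eq:boundary}
\partial(v_1,\dots,v_N)=\sum_{i=1}^N(-1)^i(v_1,\dots,\widehat{v_i},\dots,v_N).
\end{equation}
Lists that fail to span are read as zero. The group $\Gamma_n$ acts freely on this basis. Contracting a nonzero vector lowers the rank, so
\begin{equation}\label{eq:chains}
C_*(F_nM,F_{n-1}M)=(L^n)_{\Gamma_n}.
\end{equation}

\subsection{The two operations}

For configurations $v$ and $v'$, let $v\oplus v'$ be the configuration in $V\oplus V'$ that lists the $v_i$ and then the $v'_j$. Define $\m_M\colon M\times M\to M$ and $\delta_M\colon M\to M\times M$ by
\[
\m_M\bigl(e_v(t),e_{v'}(t')\bigr)=e_{v\oplus v'}(t,t'),\qquad
\delta_M\bigl(e_v(t)\bigr)=\bigl(e_v(t^-),e_v(t^+)\bigr).
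\]
Both formulas respect (M1) and (M2). For the first, the reason is that minors of a direct sum are direct sums of minors. For the second, it is that $t\mapsto t^\pm$ acts on each coordinate separately and fixes $0$ and $1$.

For $S\subseteq\uN$, let $\sigma_S$ be the permutation that lists $S$ and then its complement, each in increasing order.

\begin{prop}\label{prop:cells}
The maps $\m_M$ and $\delta_M$ are filtered and cellular. On cellular chains they are given by
\begin{equation}\label{eq:cells}
v\otimes v'\longmapsto v\oplus v',\qquad
v\longmapsto\sum_{S\subseteq\uN}\sgn(\sigma_S)\;v_{\varnothing,S}\otimes v_{S,\uN}.
\end{equation}
\end{prop}

\begin{proof}
For $\m_M$ this is immediate. For $\delta_M$, cut $I^N$ into the subcubes
\[
K_S=\{t: t_i\ge\tfrac12\text{ for }i\in S,\ t_i\le\tfrac12\text{ for }i\notin S\}.
\]
The map \eqref{eq:diagonal} takes $K_S$ by an affine homeomorphism onto $I_{\varnothing,S}\times I_{S,\uN}$. Up to translation, it doubles each coordinate and moves those indexed by $S$ to the front, so its orientation sign is $\sgn(\sigma_S)$. By (M1), $e_v\times e_v$ restricts on this product of faces to the product of the cubes of $v_{\varnothing,S}$ and $v_{S,\uN}$. Their lengths add up to $N$ and their ranks add up to the rank of $v$. Hence $\delta_M$ is cellular and filtered, and summing over $S$ gives the formula.
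\end{proof}

\section{Comparison with the sharbly Hopf structure}\label{sec:sharbly}

We recall the definitions of \cite[Section~2]{AMP}, grading sharblies by their length $N=n+k$. The sharbly complex $\Sh^n$ is the quotient of $L^n$ in which a list is alternating in its entries and is unchanged when an entry is negated. Write $\pi\colon L^n\to\Sh^n$ for the quotient map. Sending each list of length $n$ to its apartment makes $\Sh^n$ a flat resolution of $\St_n$, starting in degree $n$. Composing with $\St_n\subseteq W^n$, we obtain a model $a_{\Sh}\colon\Sh^n\to W^n$.

Put $\cB=\bigoplus_n(\Sh^n)_{\Gamma_n}$. A configuration $v$ without zero vectors determines an element $[v]\in\cB$, by any choice of basis of $V$. The operations on $\cB$ are
\begin{equation}\label{eq:sharbly}
[v]\cdot[v']=[v\oplus v'],\qquad
\Delta[v]=\sum_U\sgn(\sigma_{S(U)})\,[v_{\varnothing,S(U)}]\otimes[v_{S(U),\uN}].
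\end{equation}
Here $U$ runs over the subspaces of $V\otimes\Q$ spanned by sublists of $v$, and $S(U)=\{i:v_i\in U\}$. These formulas remain valid for a list with two entries equal up to sign, since those entries occur in the same factor of each term and so both sides vanish. The sharbly Hopf structure is the induced structure on $H_*(\cB)$, transported to $\cH$ by $\iota_{\Sh}$.

The sign in \eqref{eq:boundary} is that of \cite{AMP}. The opposite sign, used in \cite{PP}, multiplies $\iota_{\Sh}$ by $(-1)^k$ in bidegree $(n,k)$. This does not change the transported operations, because they preserve the bigrading.

\begin{prop}\label{prop:sharbly}
The map $\pi$ is a quasi-isomorphism, so $a_L=a_{\Sh}\circ\pi$ makes $L^n$ a model. The induced map $\pi_*\colon E^1(M)\to H_*(\cB)$ preserves products and coproducts, and $\iota_{\Sh}\circ\pi_*=\iota_L$.
\end{prop}

\begin{proof}
For $n=0$ both complexes are $\Q$. For $n\ge1$, let $K$ be the simplicial complex of all finite sets of nonzero vectors of $\Z^n$, and $K'$ the subcomplex of sets that do not span $\Q^n$. Define $(\bar K,\bar K')$ in the same way from vectors up to sign. Apart from a shift and the overall sign of the differential, $L^n$ is the ordered chain complex of $(K,K')$, and $\Sh^n$ is the oriented chain complex of $(\bar K,\bar K')$. For any simplicial pair, the map from ordered to oriented chains is a chain homotopy equivalence, and contiguous maps of pairs are chain homotopic \cite[\S\S12--13]{Munkres}. A choice of signs gives a section of $(K,K')\to(\bar K,\bar K')$. The resulting self-map of $(K,K')$ is contiguous to the identity, since changing signs does not change spans. Thus $\pi$ is a quasi-isomorphism.

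The sets $S(U)$ are exactly the sets $S$ for which $v_{S,\uN}$ has no zero vector, and $S(U)$ determines $U$. All other terms of the coproduct in \eqref{eq:cells} vanish. Therefore, under \eqref{eq:chains}, the map $\pi$ carries \eqref{eq:cells} to \eqref{eq:sharbly}. The last assertion is \eqref{eq:natural}.
\end{proof}

\section{Comparison with the Quillen Hopf structure}\label{sec:quillen}

We recall the construction of \cite[Sections~2--3]{BCGP}. Let $\cS_p$ be the groupoid of commutative diagrams $Q=(Q_{ij})_{0\le i\le j\le p}$ of finitely generated free abelian groups, with maps $Q_{ij}\to Q_{i'j'}$ for $i\le i'$ and $j\le j'$, such that $Q_{ii}=0$ and
\[
0\longrightarrow Q_{ij}\longrightarrow Q_{il}\longrightarrow Q_{jl}\longrightarrow0
\]
is exact for $i\le j\le l$. Simplicial operators act by reindexing. The strings of $q$ composable isomorphisms in $\cS_p$ form a bisimplicial set $X_{p,q}$, and $BK(\Z)=|X|$ is filtered by the rank of $Q_{0p}$. Termwise direct sum gives a filtered product $\m$, and $\delta_X$ is a filtered coproduct. The Quillen Hopf structure is the induced structure on $E^1(BK(\Z))$, transported to $\cH$ by the isomorphism $\iota_D$ of Section~\ref{sec:rigid}.

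The construction requires a small category of modules and a choice of direct sums. We take the groups $\Z^r$, with matrices as morphisms and block sum as direct sum. This choice does not affect the result. Indeed, an equivalence to any other choice induces rank-preserving equivalences on the groupoids $\cS_p$, and hence an isomorphism on $E^1$. It commutes with $\delta_X$ and with the flag map defined below. It commutes with direct sum up to natural isomorphism, and hence with $\m$ up to filtered homotopy.

\subsection{Rigidified diagrams}\label{sec:rigid}

The space $BK(\Z)$ has a cell $\Delta^p\times\Delta^q$ for each element of $X_{p,q}$ that is nondegenerate in both directions. Let $C^n$ be the cellular chain complex of $(F_nBK(\Z),F_{n-1}BK(\Z))$. Its differential is $d_h+(-1)^pd_v$, where $d_h$ and $d_v$ are the alternating sums of faces in the $p$- and $q$-directions.

Let $\cR_p$ be the groupoid of pairs $(Q,\alpha)$, where $Q\in\cS_p$ and $\alpha\colon Q_{0p}\to\Z^n$ is an isomorphism, called a \emph{rigidification}. Morphisms must respect $\alpha$. If a face of $Q$ still has rank $n$, then a structure map identifies its largest term with $Q_{0p}$, so it inherits a rigidification. Form the complex $D^n$ in the same way as $C^n$, from strings of isomorphisms in the $\cR_p$, with faces of lower rank set to zero. The group $\Gamma_n$ acts on $D^n$ by composing with $\alpha$.

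An object $(Q,\alpha)$ has a flag $0=U_0\subseteq\cdots\subseteq U_p=\Q^n$, where $U_i$ is spanned by the image of $Q_{0i}$ under $\alpha$. The \emph{flag map} $a_D\colon D^n\to W^n$ sends an object to its flag if that flag is strict, and to zero otherwise. It vanishes for $q>0$.

\begin{lemma}\label{lem:rigid}
The flag map makes $D^n$ a model, and $(D^n)_{\Gamma_n}=C^n$.
\end{lemma}

\begin{proof}
The group $\Gamma_n$ acts simply transitively on the rigidifications of a string. So $D^n$ is a complex of free modules with coinvariants $C^n$.

A rigidification identifies $Q_{ij}$ with $(U_j\cap\Z^n)/(U_i\cap\Z^n)$, compatibly with the structure maps. Thus every flag occurs, and two objects of $\cR_p$ are joined by exactly one isomorphism if their flags agree and by none otherwise. The nerve of $\cR_p$ therefore has homology only in degree zero, with basis the flags. On this basis, degeneracies repeat a term and faces omit one, except that an outer face is zero unless the omitted term is repeated. The normalized complex is $W^n$. Since normalization is exact, the homology of $D^n$ in the $q$-direction is $W^n$, concentrated in the row $q=0$. Hence the equivariant map $a_D$ is a quasi-isomorphism.
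\end{proof}

The resulting isomorphism $\iota_D\colon E^1(BK(\Z))\to\cH$ is the one used in \cite[Section~5.1]{PP} to state the theorem.

\subsection{Mapping cubes to \texorpdfstring{$BK(\Z)$}{BK(Z)}}\label{sec:map}

A square integer matrix $(b_{ij})$ is in \emph{Hermite normal form} if it is upper triangular with positive diagonal and $0\le b_{ij}<b_{jj}$ for $i<j$. For every nonsingular $n\times n$ integer matrix $B$, there is exactly one $g\in\Gamma_n$ such that $gB$ has this form; see \cite[Chapter~4]{Schrijver}, where the matrices are transposed.

Let $v$ be a configuration of rank $n$. Those $v_i$ that are not in the rational span of their predecessors form an ordered basis $u_1,\dots,u_n$ of $V\otimes\Q$. The \emph{frame} of $v$ is the unique isomorphism $\beta_v\colon V\to\Z^n$ for which the matrix with columns $\beta_v(u_1),\dots,\beta_v(u_n)$ is in Hermite normal form. Frames are preserved by isomorphisms of configurations, and are unchanged by inserting zero vectors. A block sum of matrices in Hermite normal form is again in Hermite normal form, so
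\begin{equation}\label{eq:frames}
\beta_{v\oplus v'}=\beta_v\oplus\beta_{v'}.
\end{equation}

A $p$-simplex of $\square^N$ is a chain $J=(J_0\subseteq\cdots\subseteq J_p)$ of subsets of $\uN$. Take the diagram $(V_{J_j}/V_{J_i})_{i\le j}$, with its natural maps, and identify each term with a group $\Z^r$ by the frame of the minor $v_{J_i,J_j}$. The result is an object $Q^v(J)$ of $\cS_p$. This construction commutes with reindexing, so it defines a simplicial map $Q^v\colon\square^N\to X_{\bullet,0}$. Let
\[
c_v\colon I^N\longrightarrow|X_{\bullet,0}|\subseteq BK(\Z)
\]
be its realization.

\begin{prop}\label{prop:map}
The maps $c_v$ glue to a filtered cellular map $c\colon M\to BK(\Z)$, and
\[
c\circ\m_M=\m\circ(c\times c),\qquad(c\times c)\circ\delta_M=\delta_X\circ c.
\]
\end{prop}

\begin{proof}
Isomorphisms preserve frames, so $Q^v$ depends only on the isomorphism class of $v$. For the same reason, the canonical isomorphisms between minors of $v_{S,T}$ and minors of $v$ show that the $c_v$ satisfy (M1). If $v_i=0$, then neither the groups $V_{J_j}$ nor the frames depend on which of the $J_j$ contain $i$. This gives (M2), so $c$ is well defined. It is filtered because passing to a minor does not increase rank, and cellular because $c_v$ lands in the $N$-skeleton.

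Applying \eqref{eq:frames} to each minor gives $Q^{v\oplus v'}(J,J')=Q^v(J)\oplus Q^{v'}(J')$ on $\square^{N+N'}=\square^N\times\square^{N'}$. This is the first identity. The map $\delta_X$ restricts to the edgewise coproduct of $X_{\bullet,0}$. Naturality for the simplicial map $Q^v$ and Lemma~\ref{lem:cube} therefore give
\[
\delta_X\bigl(c_v(t)\bigr)=\bigl(c_v(t^-),c_v(t^+)\bigr),
\]
which is the second identity.
\end{proof}

\subsection{Comparison of the identifications}

It remains to identify the linear map $c_*\colon E^1(M)\to E^1(BK(\Z))$.

\begin{prop}\label{prop:identify}
We have $\iota_D\circ c_*=\iota_L$.
\end{prop}

\begin{proof}
For $\sigma\in\Sigma_N$, let $J^\sigma$ be the maximal chain with $J^\sigma_j=\{\sigma(1),\dots,\sigma(j)\}$. The fundamental chain of $I^N$ is $\sum_\sigma\sgn(\sigma)J^\sigma$. So the map $(L^n)_{\Gamma_n}\to C^n$ induced by $c$ is obtained by forgetting the rigidifications in
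\[
\gamma\colon L^n\longrightarrow D^n,\qquad
\gamma(v)=\sum_{\sigma\in\Sigma_N}\sgn(\sigma)\,\bigl(Q^v(J^\sigma),\beta_v^{-1}\bigr).
\]
Here $v$ is a list in $V=\Z^n$, and $\beta_v^{-1}$ maps the largest term of the diagram back to $V$. By \eqref{eq:natural}, it suffices to show that $\gamma$ is an equivariant chain map with $a_D\gamma=a_L$.

Equivariance follows from $Q^{gv}=Q^v$ and $\beta_{gv}^{-1}=g\beta_v^{-1}$.

In $\partial\gamma(v)$, the faces $d_j$ with $0<j<N$ cancel in pairs, on exchanging $\sigma(j)$ and $\sigma(j+1)$. The faces $d_0$ have lower rank, because $v_{\sigma(1)}\ne0$. The faces $d_N$ with $\sigma(N)=i$ have lower rank unless $v\backslash i$ has rank $n$. In that case the structure map $Q_{0,N-1}\to Q_{0,N}$ is $\beta_v\beta_{v\backslash i}^{-1}$, so these faces inherit the rigidification $\beta_{v\backslash i}^{-1}$. Their total contribution is
\[
(-1)^N(-1)^{N-i}\gamma(v\backslash i)=(-1)^i\gamma(v\backslash i).
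\]
Comparing with \eqref{eq:boundary}, we get $\partial\gamma=\gamma\partial$.

Finally, the $j$th term of the flag of $(Q^v(J^\sigma),\beta_v^{-1})$ is $\langle v_{\sigma(1)},\dots,v_{\sigma(j)}\rangle$. For $N=n$, it follows that $a_D\gamma(v)$ is the apartment \eqref{eq:apartment}, which is $a_L(v)$. For $N>n$ both maps vanish, since $W^n$ is zero in degree $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:sharbly} and~\ref{prop:identify}, the diagram
\[
\xymatrix@C=3.5em{
H_*(\cB)\ar[dr]_-{\iota_{\Sh}}&E^1(M)\ar[l]_-{\pi_*}\ar[r]^-{c_*}\ar[d]^-{\iota_L}&E^1(BK(\Z))\ar[dl]^-{\iota_D}\\
&\cH&
}
\]
commutes, and the three maps to $\cH$ are isomorphisms. By Propositions~\ref{prop:sharbly} and~\ref{prop:map}, the horizontal maps preserve products and coproducts. Thus the operations of both Hopf structures are those of $E^1(M)$, transported by $\iota_L$. The product and coproduct of a Hopf algebra determine its unit, counit, and antipode, so these agree as well.
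\end{proof}

\begin{remark}
The argument also recovers the extension to a principal ideal domain $R$ given in \cite[Remark~5.5]{PP}. Choose a generator of each nonzero ideal of $R$, and a set of representatives for its residue classes that contains $0$. These choices determine a unique Hermite normal form for nonsingular matrices over $R$ \cite[Chapter~II]{Newman}, and block sums preserve it. The sharbly resolution and its operations are given over $R$ in \cite[Section~2]{AMP}. Every step above then applies to free $R$-modules, with spans taken over the fraction field and homology still taken with rational coefficients.
\end{remark}

\end{document}
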